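# A short proof of the Manganaro–Ruggeri speed bounds for constrained shock structures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Manganaro and Ruggeri recently extended the Boillat–Ruggeri bound on the speed of a smooth shock profile to balance laws with differential constraints. We give a short proof of all four cases of their result, using only Taylor's formula and linear algebra. In the rank-deficient case the proof gives a stronger inequality. An independent appendix answers, for one scalar constraint, their question about systems with more than two fields.

## 1. Known results and what is new

Boillat and Ruggeri [1] studied hyperbolic balance laws with a convex entropy. They proved that the speed $s$ of a smooth shock profile cannot exceed the largest characteristic speed $\lambda_{\max}$ of the equilibrium ahead of it.

Manganaro and Ruggeri [2] extended this to systems with a differential constraint $R(U)_x=q(U)$. Their result consists of Theorems 7.2, 9.1, 10.3 and 11.3 of [2], which are collected in Theorem 1 below. I know of no proof other than theirs. The new proof, in Section 3, simplifies each case.

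* **Full-rank and homogeneous constraints.** In [2] the relative entropy flux $\mathcal E$ is rewritten with Legendre potentials. The potentials, the multiplier and the constraint flux are expanded to second order, and the unwanted terms are removed case by case. We first subtract the constraint term $\rho$. The Hessian of $\mathcal E-\rho$ can then be read off in one line, and the two cases become one.

* **Rank-deficient constraints.** In [2] a correction $P$ is obtained by integrating along the profile. This needs a tail estimate, proved with a second Lyapunov equation. We observe that $P$ is simply the Hessian of $\rho$ on the constraint manifold, so no integrals or tail estimates are needed. The speed condition becomes two lines of linear algebra, and it holds with the smallest corrected eigenvalue in place of the largest.

* **Propagated constraints with two fields.** One substitution replaces the two propagation lemmas of [2] and the analysis of the resulting eigenvalue relations. The rank-deficient theorem is no longer needed for this case.

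The use of the monotonicity of $\mathcal E$ comes from [1]. The objects $\rho$, $\mathcal N$ and $P$ come from [2]. Freezing multipliers at a reference state is the relative entropy device of Dafermos and DiPerna; see [3, Chapter V], which also treats involutions. No lemma from these sources is assumed.

## 2. Statement

A plane wave involves only the fluxes in its direction of propagation. We write $G,R,k$ for the normal fluxes called $F_n,R_n,h_n$ in [2], and consider
$$F(U)_t+G(U)_x=f(U),\qquad R(U)_x=q(U),\qquad U\in\mathbb R^N,\quad R,q\in\mathbb R^M .$$
All maps are $C^3$ near an interior equilibrium $U_0$. A prime denotes the derivative in $U$, and a subscript $0$ the value at $U_0$. We put $X=U-U_0$ and identify a matrix $Z$ with the form $Z[u,v]=u\cdot Zv$.

As in [2], $U$ is the main field of an entropy pair $(h,k)$ with constraint multiplier $V(U)$:
$$dh=U\cdot dF,\qquad dk=U\cdot dG+V\cdot dR,\qquad \Sigma:=U\cdot f+V\cdot q\le0. \tag{1}$$
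After a constant recombination of the equations, [2] assumes the block forms $f=(0,g)$ and $U_0=(v_0,0)$. With the equilibrium condition, this gives
$$f_0=0,\qquad q_0=0,\qquad U_0\cdot f\equiv0. \tag{2}$$

For a given speed $s$, put
$$H=F',\qquad A=G'+V'^{\top}R',\qquad D=A-sH .$$
Here $H$ and $A$ are the symmetric matrices of [2], because (1) gives $H=(U\cdot F-h)''$ and $A=(U\cdot G+V\cdot R-k)''-R\cdot V''$. We assume $H_0>0$. Let $\lambda_{\max}$ be the largest eigenvalue of $A_0$ relative to $H_0$. Thus $s\le\lambda_{\max}$ means that $D_0$ is not negative definite.

A *profile* is a nonconstant $C^1$ solution $U(\phi)$, $\phi=x-st$, that tends to $U_0$ as $\phi\to+\infty$. It satisfies
$$(G'-sF')\dot U=f,\qquad R'\dot U=q,\qquad\text{and hence}\qquad D\dot U=f+V'^{\top}q. \tag{3}$$
The last equation linearizes to $D_0\dot X=JX$, where $J=f_0'+(V_0')^{\top}q_0'$. Finally, set
$$\mathcal E=\Big[k-sh-U_0\cdot(G-sF)\Big]_{U_0}^{U},\qquad \rho=V_0\cdot(R-R_0),\qquad Q=V_0\cdot q_0''.$$

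**The reduced flow.** If $D_0$ is invertible, let $Y=D^{-1}(f+V'^{\top}q)$ and $L=Y_0'=D_0^{-1}J$. Let $\mathcal N$ be the set of states near $U_0$ where $R'Y=q$ and the conservative components of $G-sF$ have their equilibrium values. By (3), the tail of every profile lies in $\mathcal N$. The regularity hypothesis of [2, Theorem 10.3] is:

> **(R)** $D_0$ is invertible, and $\mathcal N$ is a $C^2$ manifold invariant under the flow of $Y$. On $T=T_{U_0}\mathcal N$, the map $L$ has no eigenvalue with zero real part, and its stable subspace $E\subset T$ is nonzero.

As in [2], a tail is then described by the stable-manifold coordinate $y\in E$, with $X=y+O(|y|^2)$. The correction $P$ is the symmetric form on $E$ that solves the Lyapunov equation
$$2P[y,Ly]=Q[y,y]\qquad(y\in E). \tag{4}$$
This equation is uniquely solvable: a solution of the homogeneous equation is constant along the decaying orbits of $\dot y=Ly$, and so is zero. Let $\Lambda_{\min}\le\Lambda_{\max}$ be the extreme eigenvalues of $A_0+P$ relative to $H_0$ on $E$.

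**Propagation.** Write the balance laws as $U_t+CU_x=S$, with $C=H^{-1}G'$ and $S=H^{-1}f$. A scalar constraint is *strongly propagated* if its defect $\Delta=R'U_x-q$ satisfies
$$\Delta_t+a(U)\Delta_x=b(U,U_x)\Delta \tag{5}$$
for some smooth $a,b$. As in [2], this is an identity in $(U,U_x,U_{xx})$ once time derivatives are eliminated using the balance laws.

**Theorem 1.** *Assume (1), (2) and $H_0>0$.*

**(a)** *If $q\equiv0$, or $\operatorname{rank}q_0'=M$, or more generally $V_0\cdot q\equiv0$, then every profile has $s\le\lambda_{\max}$.*

**(b)** *Under (R) we have $s\le\Lambda_{\min}\le\Lambda_{\max}$. Moreover, along every profile,*
$$\rho=\tfrac12P[y,y]+o(|y|^2),\qquad \mathcal E=\tfrac12(D_0+P)[y,y]+o(|y|^2)\ge0 .$$

**(c)** *Let $N=2$, with one conservation law and one strongly propagated scalar constraint. Suppose $q_0'=0$ and $r:=R_0'\ne0$, and let $e$ span $\ker r$. Suppose a profile has a regular noncharacteristic stable tail tangent to $e$ with nonzero decay rate, so that*
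$$Je=\kappa D_0e\neq0\qquad\text{for some }\kappa<0 .$$
*Then $q_0''[e,e]=0$, the forms $Q$ and $P$ vanish on the stable line $\mathbb Re$, and $s\le\lambda_{\max}$.*

Part (a) contains Theorems 7.2 and 9.1 of [2]. Part (b) contains Theorem 10.3, whose speed condition is $s\le\Lambda_{\max}$. Part (c) is Theorem 11.3.

## 3. Proof

### Two expansions

By (1),
$$d(\mathcal E-\rho)=X\cdot d(G-sF)+(V-V_0)\cdot dR=\big(D_0X+O(|X|^2)\big)\cdot dU,$$
and therefore
$$\mathcal E=\rho+\tfrac12D_0[X,X]+O(|X|^3). \tag{6}$$
By (2),
$$0\ge\Sigma=V_0\cdot q+X\cdot f+(V-V_0)\cdot q=V_0\cdot q+J[X,X]+O(|X|^3).$$
The linear part must vanish and the quadratic part must be nonpositive:
$$V_0\cdot q_0'=0,\qquad J[w,w]+\tfrac12Q[w,w]\le0\quad(w\in\mathbb R^N). \tag{7}$$
Along a profile, (1)–(3) give $\dot{\mathcal E}=\Sigma\le0$. Since $\mathcal E\to0$ at $+\infty$, we have $\mathcal E\ge0$ on the profile.

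### Part (a)

If $\operatorname{rank}q_0'=M$, then $V_0=0$ by (7). So in every case $\dot\rho=V_0\cdot q=0$, and $\rho=0$ along the profile. Now (6) gives
$$D_0[X,X]+O(|X|^3)\ge0$$
on the profile. Being continuous and nonconstant, the profile contains arbitrarily small $X\ne0$. Hence $D_0$ is not negative definite. ∎

### Part (b)

For $y\in E$, (4) and (7) give
$$(D_0+P)[y,Ly]=J[y,y]+\tfrac12Q[y,y]\le0 .$$
So $(D_0+P)[y,y]$ is nonincreasing along the orbits of $\dot y=Ly$ in $E$, all of which tend to $0$. Hence $D_0+P\ge0$ on $E$, that is, $s\le\Lambda_{\min}$.

For the expansions, use the orthogonal projection $\xi$ of $X$ onto $T$ as a coordinate on $\mathcal N$. Then $X=\xi+O(|\xi|^2)$, and $\rho$ is a $C^2$ function of $\xi$. On $\mathcal N$ we have $R'Y=q$, so the derivative of $\rho$ along $Y$ is $V_0\cdot q$. By (7), this reads
$$\nabla\rho(\xi)\cdot\big(L\xi+O(|\xi|^2)\big)=\tfrac12Q[\xi,\xi]+O(|\xi|^3).$$
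Since $L$ is invertible on $T$, the linear terms give $\nabla\rho(0)=0$. The quadratic terms then say that $\nabla^2\rho(0)$ satisfies (4), so it equals $P$ on $E$.

Along a profile $\xi=y+O(|y|^2)$. The expansion of $\rho$ is therefore Taylor's formula, and that of $\mathcal E$ follows from (6). ∎

### Part (c)

Put $B=S_0'=H_0^{-1}J$ and $\mu=b(U_0,0)$. For any vectors $w,p$, evaluate (5) at
$$U=U_0+\varepsilon w,\qquad U_x=\varepsilon^2p,\qquad U_{xx}=0 .$$
Then $U_t=\varepsilon Bw+O(\varepsilon^2)$ and $U_{xt}=\varepsilon^2Bp+O(\varepsilon^3)$. Also $\Delta_x=O(\varepsilon^3)$, because $q_0'=0$. Since $\Delta_t=R''[U_t,U_x]+R'U_{xt}-q'U_t$, the terms of order $\varepsilon^2$ in (5) give
$$rBp-q_0''[w,Bw]=\mu\big(rp-\tfrac12q_0''[w,w]\big). \tag{8}$$

Take $w=0$ and $p=e$. Then $rBe=0$, so $Be$ is a multiple of $e$. It is a nonzero multiple because $Je\ne0$.

The conservation law makes $B$ singular, so $\ker B$ is a line different from $\ker r=\mathbb Re$. We can therefore choose $p\in\ker B$ with $rp=\frac12q_0''[e,e]$. With this $p$ and $w=e$, (8) reads $q_0''[e,Be]=0$. Hence $q_0''[e,e]=0$.

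Thus $Q[e,e]=0$, and $P=0$ by (4). Finally, (7) gives $\kappa D_0[e,e]=J[e,e]\le0$. So $D_0[e,e]\ge0$, and $s\le\lambda_{\max}$. ∎

This completes the proof of Theorem 1.

**Remark.** The proof of $s\le\Lambda_{\min}$ uses no profile. The necessary condition $s\le\Lambda_{\max}$ of [2] therefore holds automatically under (R), and does not by itself exclude any speed.

## Appendix. More than two fields

This appendix is not needed for Theorem 1. Remark 11.4 of [2] asks whether a propagated constraint can have $P\ne0$ when $N>2$. It can. Nevertheless, for one scalar constraint the classical bound still holds for every exponentially decaying mode.

**A three-field example with $P\neq0$.** Let $U=(u,v,z)$, $U_0=0$, $F=G=U$, and
$$f=\big(-(1+2v)u,\,-2v(1+v),\,0\big),\qquad R=v,\qquad q=u^2,\qquad V=-1 .$$
Take $h=|U|^2/2$ and $k=h-v$. Then $\Sigma=-2(1+v)(u^2+v^2)\le0$ for $v\ge-1$, and $\Delta_t+\Delta_x=-2(1+2v)\Delta$.

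For $s=0$ we have $Y=f$, and $\mathcal N$ is an arc of the invariant ellipse $u^2+2v(1+v)=0$, $z=0$. Each half of this ellipse is a profile from $(0,-1,0)$ to $0$. Here $E$ is the $u$-axis, on which $L=-1$ and $Q=-2$. Hence $P=1$.

**Proposition 2.** *Assume (1), (2) and $H_0>0$, with $N$ arbitrary. Let the constraint be scalar and strongly propagated, with $q_0'=0$ and $r=R_0'\ne0$. Suppose $Je=\kappa D_0e$ and $re=0$ for some nonzero $e\in\mathbb C^N$ and some $\kappa$ with $\operatorname{Re}\kappa<0$. Then $s\le\lambda_{\max}$.*

Under (R), every eigenvector of $L|_E$ is such an $e$, because differentiating $R'Y=q$ along $\mathcal N$ gives $rL=0$ on $T$.

*Proof.* Use the inner product $\langle u,v\rangle=H_0[u,v]$ and its Hermitian extension. Identity (8) holds for every $N$. Together with (7), it gives
$$rB=\mu r,\qquad 2Q[w,Bw]=\mu Q[w,w],\qquad 2\langle w,Bw\rangle+Q[w,w]\le0. \tag{9}$$

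*Step 1: $\mu\le0$.* The first relation shows that $Bw=\mu w$ for some real $w\ne0$. If $\mu>0$, the second gives $Q[w,w]=0$, and then the third fails.

*Step 2: commuting operators on $K=\ker r$.* The coefficient of $U_{xx}$ in (5) gives $rC_0=a_0r$. So $K$ is invariant under both $B$ and $C_0$. On $K$ we have $H_0C_0=A_0$, so $C_0|_K$ is self-adjoint.

Put $U_{xx}=0$ in (5). The terms linear in $U_x=p$ give
$$(R'S)'p+q'(C-a)p=b(U,0)R'p-q\,\partial_{U_x}b(U,0)p .$$
Differentiating at $U_0$ in the direction $w$, for $w,p\in K$, yields
$$q_0''[w,C_0p]=(\mu R+a_0q-R'S)_0''[w,p].$$
The right side is symmetric in $w,p$. Hence the self-adjoint operator $W$ on $K$ defined by $\langle Ww,p\rangle=Q[w,p]$ commutes with $C_0|_K$.

*Step 3: the operator $Z=-\mu I-W$.* Let $w\in K$ be a unit eigenvector of $W$ with eigenvalue $\omega$. If $\omega\ne0$, (9) gives $2\langle w,Bw\rangle=\mu$ and then $\mu+\omega\le0$. If $\omega=0$, the same inequality is Step 1. So $Z\ge0$. Also, by (9) and Step 1,
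$$2\langle Zw,Bw\rangle=-\mu\big(2\langle w,Bw\rangle+Q[w,w]\big)\le0\qquad(w\in K). \tag{10}$$

*Step 4: conclusion.* Suppose $s>\lambda_{\max}$. Then $\Gamma=sI-C_0$ is positive definite on $K$ and commutes with $Z$, and $Be=-\kappa\Gamma e$. Applying (10) to the real and imaginary parts of $e$ gives $\langle Ze,\Gamma e\rangle\le0$. Since $Z\ge0$ and $\Gamma>0$ are simultaneously diagonalizable, $Ze=0$. Thus $We=-\mu e$, and
$$2\operatorname{Re}\langle e,Be\rangle+\langle e,We\rangle=-2(\operatorname{Re}\kappa)\langle e,\Gamma e\rangle-\mu\langle e,e\rangle>0 .$$
This contradicts the inequality in (9). ∎

**A nonzero decay rate is necessary,** both here and in Theorem 1(c). Take
$$F=U=(u,v),\quad G=0,\quad R=v,\quad q=v^2(1+v)^2,\quad f=(0,-q),\quad V=-2,$$
with $U_0=0$, $h=|U|^2/2$ and $k=-2v$. Then $\Sigma=-(v+2)q\le0$ for $v>-2$, and $\Delta_t=-q_v\Delta$. The solution of $u=0$, $\dot v=q(v)$ joining $v=-1$ to $v=0$ is a profile with $s=1>0=\lambda_{\max}$.

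The case of several propagated rank-deficient constraints is not treated here.
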